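\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\St}{\mathrm{St}}

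\begin{document}

\title{The generalized Fermat equation $7x^2+y^{2n}=4z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Abstract}.
We prove that for every $n\geq 3$ the equation $7x^2+y^{2n}=4z^3$ has no integer solutions with $\gcd(x,y)=1$. Cha\l upka, D\k{a}browski and Soydan proved this for $n=4$, for the odd primes $n<10^9$ other than $7$ and $13$, and for a set of primes of density $33/208$. We attach to a solution a hypergeometric Galois representation of dimension three, prove that it is automorphic, and lower its level. The contradiction comes from a space of forms on a definite unitary group over $\QQ(\sqrt{21})$, which is small enough to be treated by hand.

\section{Introduction}

Let $a,b,c$ be nonzero integers. Darmon and Granville \cite{DG} showed that the generalized Fermat equation $ax^p+by^q=cz^r$ has finitely many coprime solutions whenever $1/p+1/q+1/r<1$. When one exponent varies, the usual way to find them is the modular method. For the signature $(2,2n,3)$ and $abc=1$ it was applied by Chen \cite{Ch}, by Dahmen \cite{Da}, and by Bennett, Chen, Dahmen and Yazdani \cite{BCDY}.

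Cha\l upka, D\k{a}browski and Soydan \cite{CDS} studied the equation
\begin{equation}\label{main}
7x^2+y^{2n}=4z^3,\qquad x,y,z\in\ZZ,\quad \gcd(x,y)=1.
\end{equation}
It has infinitely many solutions for $n=2$. They showed that it has none for $n=3,4,5$, none for primes $11\leq n<10^9$ with $n\neq 13$, and none for primes
\[
n\equiv 3,55 \pmod{106}\quad\text{or}\quad n\equiv 47,65,113,139,143,167\pmod{168}.
\]
These classes contain about $16\%$ of the primes. We know of no later improvement. Here we settle all exponents.

\begin{theorem}\label{thm1}
The Diophantine equation \eqref{main} has no solutions for any integer $n\geq 3$.
\end{theorem}

The difficult solutions are those with $3\mid y$. The identity $7\cdot5^2+3^4=4\cdot4^3$ gives an elliptic curve of conductor $588$, and this is one of the two levels to which the Frey curve of such a solution lowers. The methods of \cite{CDS} separate the two curves only for some exponents.

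We therefore replace the Frey curve by a representation of dimension three, attached to ${}_3F_2(\frac13,\frac13,\frac13;1,1;t)$. For a solution with prime exponent $p$, its reduction modulo $p$ is unramified outside $3p$. The representation is a twist of Steinberg at $3$ as soon as $\ord_3t>9/2$. A solution has $\ord_3t\geq p-3/2$, whereas the identity above has $\ord_3t=1/2$. After level lowering at most one automorphic form remains. It is self-dual, and a Frobenius element above $2$ shows that the Frey representation modulo $p$ is not.

The use of rigid local systems as Frey objects, and of chains of congruences between them to prove modularity, is due in rank two to Darmon \cite{Dar}; see Golfieri Madriaga and Pacetti \cite{GP} for the hypergeometric formulation. Our chain uses the automorphy lifting theorem for $\GL_3$ in the recent preprint of Bartlett, Le Hung and Levin \cite{BLL}. From \cite{CDS} we take the exponents $5$, $11$, $47$ and Proposition \ref{known} below. These are the only steps which involve a computer.

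\bigskip

The paper is organized as follows.

In Section \ref{prelim} we recall the reduction to equations of signature $(2p,p,2)$.

In Section \ref{small} we treat the small exponents, including the new case $n=7$.

In Section \ref{frey} we construct the Frey representation. Two geometric lemmas are proved in Appendix A.

In Section \ref{aut} we prove that it is automorphic. The $3$-adic lifting theorem needed there is proved in Appendix B.

In Section \ref{end} we lower the level and finish the proof of Theorem \ref{thm1}.

\section{Preliminaries}\label{prelim}

In a solution of \eqref{main}, $x$ and $y$ are odd and $7\nmid y$. Factoring in $\QQ(\sqrt{-7})$ gives $\frac{y^n+x\sqrt{-7}}2=(\frac{u+v\sqrt{-7}}2)^3$ with $u,v$ odd and coprime \cite[\S2]{CDS}. Hence
\begin{equation}\label{uv}
4y^n=u(u^2-21v^2).
\end{equation}
If $n=p$ is an odd prime, there are coprime odd integers $\alpha,\beta$ with $7\nmid\alpha\beta$ and $3\nmid\beta$ for which one of the following holds \cite[\S6.1]{CDS}:
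\begin{align}
&y=\alpha\beta, &&u=\alpha^p, &&\alpha^{2p}-4\beta^p=21v^2;\label{one}\\
&y=3\alpha\beta, &&u=3^{p-1}\alpha^p, &&3^{2p-3}\alpha^{2p}-4\beta^p=7v^2.\label{three}
\end{align}

\begin{proposition}[\cite{CDS}]\label{known}
If $n=p\geq13$ is prime, then every solution of \eqref{main} satisfies $3\mid y$ and $p\nmid y$.
\end{proposition}

\begin{proof}
Equation \eqref{one} has no solutions by \cite[\S6.2, \S8.3]{CDS}.\footnote{The curve $Y^2=X^3-7^3$, of conductor $1764$, has a point of order $2$ and integral $j$-invariant, so the two tests used there do not apply to it. It is excluded because inertia at $7$ acts on its $p$-torsion through a group of order $2$, and on that of the Frey curve through a group of order $4$.}
In case \eqref{three}, the Frey curve of \cite[\S6.3]{CDS} is congruent modulo $p$ to a curve $F$ in one of the classes $588C$, $588E$, $1176G$, $1176H$. These curves have a rational point of order $2$, so $a_p(F)$ is even. If $p\mid y$, the Frey curve is multiplicative at $p$, and $a_p(F)\equiv\pm1\pmod p$ by \cite[Prop.~3]{KO}. This contradicts the Hasse bound.
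\end{proof}

We fix an isomorphism $\ov\QQ_l\cong\CC$ for every prime $l$. Frobenius elements are geometric, $\epsilon$ is the cyclotomic character (of Hodge--Tate weight $-1$), $c$ is complex conjugation, and $\omega$ is a primitive cube root of unity. We write $\ov r$ for the semisimplified reduction of $r$, and $F^+$ for the maximal totally real subfield of a CM field $F$.

A representation $r:G_F\to\GL_3(\ov\QQ_l)$, unramified almost everywhere, is called
\begin{itemize}
\item {\it polarized} if $r^c\cong r^\vee\otimes\epsilon^{-2}$ (in odd dimension there is no sign condition);
\item {\it of weight zero} if it is de Rham above $l$, with Hodge--Tate weights $0,1,2$ at every embedding;
\item {\it automorphic} if it is attached to a regular algebraic, conjugate self-dual, cuspidal representation of $\GL_3(\mathbb A_F)$.
\end{itemize}
Automorphic representations satisfy local--global compatibility and purity at all finite places \cite{Car}. For a soluble CM extension $F'/F$ with $r|_{G_{F'}}$ irreducible, a polarized $r$ is automorphic if and only if $r|_{G_{F'}}$ is \cite[Lemma 2.2.2]{BLGGT}.

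\section{The Diophantine equation $7x^2+y^{2n}=4z^3$ for $n=3,4,5,7$}\label{small}

Only $n=7$ is new in the next statement. For $n=3,4$ we include short direct proofs, which do not depend on a parametrization of the solutions with $n=2$.

\begin{proposition}\label{smalln}
Equation \eqref{main} has no solutions for $n\in\{3,4,5,7\}$.
\end{proposition}

\begin{proof}
(i) $n=7$. Put $b=\beta/\alpha^2$ and $e=v/\alpha^7$ in $\ZZ_7$. Equation \eqref{one} becomes $1-4b^7=21e^2$. Then $b\equiv2\pmod7$, so $b^7\equiv30\pmod{49}$ and $e^2\equiv6\pmod7$. Equation \eqref{three} gives $12-4b^7\equiv7e^2\pmod{49}$. Then $b\equiv3\pmod 7$, so $b^7\equiv31\pmod{49}$ and $e^2\equiv5\pmod7$. Neither $5$ nor $6$ is a square modulo $7$.

(ii) $n=3$. Both \eqref{one} and \eqref{three} give $4\beta^3\equiv\pm1\pmod7$, which is impossible.

(iii) $n=5$. This is \cite[\S7.1]{CDS}.

(iv) $n=4$. We factor \eqref{uv} as before, and determine the signs modulo $3$. If $3\nmid y$, we get $(\alpha^4-2\beta^2)(\alpha^4+2\beta^2)=21v^2$, with coprime positive factors. The first factor is $\equiv2\pmod3$, but it must be a square or $7$ times a square.

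If $3\mid y$, we get $4\beta^4+3X^4=7v^2$ with $X=3\alpha^2$. Factoring in $\ZZ[\omega]$ gives integers $M,k$ with
$\pm2\beta^2\pm X^2\sqrt{-3}=(2+\sqrt{-3})(M-2k+k\sqrt{-3})^2$. The signs are determined modulo $7$, and
\[
X^2=M^2-7k^2,\qquad \beta^2=M^2-7Mk+7k^2.
\]
If $k$ were odd, then $4\mid M$ and $\beta^2\equiv3\pmod4$. So $k$ is even and $M$ is odd. Modulo $8$, the first equation gives $4\mid k$, and then the second gives $8\mid k$. The coprime integers $(|M|\pm X)/2$ are therefore $a^2$ and $7b^2$ in some order, with $4\mid ab$. Hence $X\equiv\pm1\pmod8$, whereas $X=3\alpha^2\equiv3\pmod 8$.
\end{proof}

\section{A Frey representation of dimension three}\label{frey}

\subsection{Hypergeometric representations}

Let $m\in\{2,3\}$, and let $\chi=(\chi_1,\dots,\chi_m)$ be a tuple of nontrivial characters of $\mu_N$. Let $k$ be a number field containing $\mu_N$, and let $t\in k\setminus\{0,1\}$. Write $U_t$ for the variety $X_1\cdots X_m=t$, $X_i\neq1$. Write $\chi_i(f)$ for the Kummer sheaf of a function $f$, or the Kummer character of a constant $f$. We put
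\[
V_l(\chi;t)=H^{m-1}_c\Big(U_{t,\ov k},\ \bigotimes_i\chi_i(1-X_i)\Big),
\]
with coefficients in $\ov\QQ_l$. We denote by $\sigma$ the quadratic character, by $\kappa$ a cubic character, and by $\ov\chi_i$ the inverse of $\chi_i$.

\begin{lemma}\label{family}
Let $V=V_l(\chi;t)$.

(a) $V$ has dimension $m$, and is de Rham with Hodge--Tate weights $0,\dots,m-1$ at every embedding. Moreover $V_l(\ov\chi;t)\cong V^\vee\otimes\epsilon^{1-m}$.

(b) Let $w\nmid N$ be a place at which $t$ and $1-t$ are units. If $w\mid l$, then $V$ is crystalline at $w$. Otherwise it is unramified at $w$, and
\[
\tr(\Frob_w\mid V)=(-1)^{m-1}\sum_{X\in U_t(\FF_w)}\prod_i\chi_i(1-X_i),
\]
where $\chi_i$ is read as a character of $\FF_w^\times$ through the power residue symbol.

(c) Conjugation by an automorphism of $\ov k$ fixing $t$ acts on $V$ through its action on the $\chi_i$. If $k/k_0$ is quadratic, $t\in k_0$, and $\Gal(k/k_0)$ acts on $\chi$ by interchanging $\chi_1$ and $\chi_2$, then $V$ extends to $G_{k_0}$.

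(d) $\ov V$ depends only on $t$ and the reductions of the $\chi_i$.

(e) As $t$ varies, the $V_l(\chi;t)$ form a lisse sheaf on $\PP^1\setminus\{0,1,\infty\}$ over $\ZZ[\mu_N,1/Nl]$. Its local monodromy $\gamma_0$ at $0$ is a single unipotent block. At $1$ it is a pseudo-reflection $\gamma_1$ with determinant $(\prod\chi_i)(1-t)$. The monodromy $\gamma_\infty$ has the characters $\chi_i(t)$, with one Jordan block for each distinct character.
\end{lemma}

See Appendix A for the proof. By (a) and (c), if $m=3$, $k$ is CM and $t\in k^+$, then $V$ is polarized of weight zero. By (b), its automorphy does not depend on $l$. By (e) and Abhyankar's lemma, if $w\nmid Nl$ and $t$ meets $j\in\{0,1,\infty\}$ to order $e$ at $w$, then inertia at $w$ acts tamely, through the closed group generated by a conjugate of $\gamma_j^e$.

Write $V\sim V'$ if $V$ is a twist of $V'$ by a character of finite order.

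\begin{lemma}\label{identities}
Let $t\neq-1,\frac12$, and let $E_t$ be the curve $Y^2+3XY+tY=X^3$. Then
\begin{align}
V_l(\kappa,\kappa,\kappa;t)&\sim V_l\big(\ov\kappa,\ov\kappa,\ov\kappa\sigma;-4t/(1-t)^2\big),\label{whipple}\\
\Sym^2V_l(\chi_1,\ov\chi_1;t)&\sim V_l\big(\chi_1,\ov\chi_1,\sigma;4t(1-t)\big),\label{clausen}\\
V_l(\kappa,\ov\kappa;t)&\sim H^1(E_{t,\ov k},\ov\QQ_l).\label{ell}
\end{align}
\end{lemma}

\begin{proof}
It suffices to show that the two sides are isomorphic irreducible local systems over $\CC$. They then differ by a character of $G_k$, which has Hodge--Tate weights $0$ and hence finite order.

We use Levelt's theorem \cite[Prop.~3.3, Thm.~3.5]{BH}. If $\gamma_1$ is a pseudo-reflection and $\gamma_0^{-1},\gamma_\infty$ have no common eigenvalue, then the local system is irreducible and is determined by these eigenvalues.

The right side of \eqref{whipple} is unipotent at $t=0$ and $t=\infty$. It is unramified at $t=-1$, where a reflection of order $2$ is squared. At $t=1$ its monodromy is $\ov\kappa(1-t)$ times a transvection. Its twist by $\kappa(1-t)$ therefore agrees with the left side. (This is Whipple's quadratic transformation.)

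The family $E_t$ has fibres of types $I_3,I_1,IV^*$ at $0,1,\infty$, which gives \eqref{ell}. The left side of \eqref{clausen} is irreducible, because the rank two system is irreducible and its monodromy contains a transvection. So \eqref{clausen} follows from Clausen's identity
\[
{}_2F_1(a,1-a;1;t)^2={}_3F_2\big(a,1-a,\tfrac12;1,1;4t(1-t)\big).\qedhere
\]
\end{proof}

Above $3$ we normalize valuations by $\ord_33=1$. Let $\St$ be the Steinberg representation of $\GL_3$. We use the same symbol for its Weil--Deligne representation, which has characters $1,\epsilon^{-1},\epsilon^{-2}$ and a monodromy operator of rank $2$. A $3$-adic representation is {\it ordinary} at $w\mid3$ if it is upper triangular there, with diagonal $1,\epsilon^{-1},\epsilon^{-2}$ on an open subgroup of inertia.

\begin{lemma}\label{steinberg}
Let $m=3$ and $9\nmid N$. Let $w\mid3$ be a place at which $\ord_3t>9/2$. Then $V_3(\chi;t)$ is ordinary at $w$, and for $l\neq3$ the Weil--Deligne representation of $V_l(\chi;t)$ at $w$ is $\St$.
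\end{lemma}

This is also proved in Appendix A.

\subsection{The representation attached to a solution}

From now on we fix a prime $p\geq11$ and a solution of \eqref{three}. Put
\[
K=\QQ(\sqrt{21}),\qquad L=K(\omega)=\QQ(\sqrt{-3},\sqrt{-7}),\qquad \varpi=\frac{1+\sqrt{-7}}2 .
\]
The extension $L/K$ is unramified at all finite places. The prime $\fp$ of $K$ above $3$ is inert in $L$, and we write $\fP=\fp\OO_L=(\sqrt{-3})$. The element $\varpi$ generates a prime of $L$ with residue field $\FF_4$. Let
\[
A=\frac{u+v\sqrt{21}}2,\qquad B=\frac{u-v\sqrt{21}}2,\qquad C=A+B=u .
\]
Then $AB=3\beta^p$ and $3C=(3\alpha)^p$. Away from $\fp$, the ideals $(A),(B),(C)$ are pairwise coprime $p$-th powers, supported on the primes dividing $y$. Set $t=C/A$, so that $1-t=-B/A$ and $\ord_3t\geq p-\frac32>\frac92$. Our Frey representation is
\[
r_l=V_l(\kappa,\kappa,\kappa;t)\otimes\kappa(3A):\ G_L\to\GL_3(\ov\QQ_l).
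\]

\begin{proposition}\label{local}
Let $l\geq11$ be a prime.

(a) $r_l$ is polarized of weight zero, and $\det r_l=\epsilon^{-3}$. If $l\nmid y$, it is crystalline above $l$.

(b) Inertia at every $w\nmid3l$ acts unipotently, and $\ov r_p$ is unramified outside $3p$.

(c) At $\fP$ the representation is $\St\otimes\theta$, where $\theta$ is a character of $L_\fP^\times$ with $\theta^3=\theta\theta^c=1$ and $\theta(\varpi)=1$. If $\theta\neq1$, then $\theta(\omega)\neq1$.

(d) $r_l$ is unramified at $(\varpi)$. The Frobenius there has trace $3\zeta$ and eigenvalues $4\zeta,-4\zeta\mu,-4\zeta\mu^{-1}$, where $\zeta$ is a primitive cube root of unity and $\mu+\mu^{-1}=\frac14$.
\end{proposition}

\begin{proof}
(a) Only the determinant needs proof. The determinant of the family $V_l(\kappa,\kappa,\kappa;\cdot)$ has trivial geometric monodromy. So it is $\epsilon^{-3}\psi$, for a character $\psi$ of $G_{\QQ(\omega)}$ independent of the parameter. The parameter $-\omega$ and Lemma \ref{family} show that $\psi$ is unramified outside $3$. The parameter $3^5$ and Lemma \ref{steinberg} show that it is unramified at $3$. Hence $\psi=1$.

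(b) At places not dividing $y$ the representation is unramified. At a place dividing $C$ or $B$, the twist $\kappa(3A)$ is unramified, and $\gamma_0,\gamma_1$ are unipotent. At a place dividing $A$, the scalar part of the monodromy is $\kappa(t)\kappa(3A)=\kappa(3C)$, which is unramified. In each case the order of contact is divisible by $p$, and the $p$-th power of a unipotent element of $\GL_3(\ov\FF_p)$ is trivial.

(c) We have
\[
3A=(\sqrt{21})^3\cdot\frac v{14}\cdot\Big(1+\frac u{v\sqrt{21}}\Big),
\]
and the last factor is a cube in $K_\fp$. By Lemma \ref{steinberg}, we may take for $\theta$ the cubic Kummer character of $e=v/14\in\ZZ_3^\times$. Thus $\theta^3=\theta\theta^c=1$ and $\theta(a)=(\mathrm Na,e)^{\pm1}$, where $\mathrm N$ is the norm to $\QQ_3(\omega)$ and $(\ ,\ )$ is the cubic Hilbert symbol of that field.

Now $\mathrm N\varpi=2$. The symbol $(2,e)$ is fixed by conjugation, so it equals $1$. If $\theta(\omega)=1$, then $e$ is a norm from $\QQ_3(\mu_9)$ to $\QQ_3(\omega)$. Then $e^2\equiv1\pmod9$, so $e$ is a cube and $\theta=1$.

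(d) The residues of $A,B$ in $\FF_4$ are nonzero and have sum $C\equiv1$, so they are the two primitive cube roots of unity. For $X\in\FF_4\setminus\FF_2$ we have $1-X=X^2$. Exactly three triples of such elements have product $t\equiv A^{-1}$. By Lemma \ref{family}(b) the trace is $3\kappa(3At^2)=3\zeta$, with $\zeta=\kappa(A)^{-1}\neq1$. By duality and (a), the characteristic polynomial is
\[
T^3-3\zeta T^2+12\zeta^2T-64=(T-4\zeta)(T^2+\zeta T+16\zeta^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{irred}
If $l\geq11$, $l\neq47$ and $l\nmid y$, then $\ov r_l$ is irreducible on $G_{L(\mu_l)}$.
\end{lemma}

\begin{proof}
Suppose first that $\ov r_l$ is reducible. Then $\ov r_l\otimes\ov\epsilon$ has one or three constituents of dimension one, and the involution $\phi\mapsto(\phi^c)^{-1}$ permutes them. So one of them satisfies $\phi\phi^c=1$. By Proposition \ref{local}, $\phi$ is unramified outside $3l$ and agrees with $\theta$ on the units at $\fP$. By Fontaine--Laffaille theory, on the units above $l$ it equals $\prod_\tau\tau^{n_\tau}$. Here $\tau$ runs over the four homomorphisms $\OO_L\to\ov\FF_l$, and $n_\tau\in\{-1,0,1\}$. Moreover $n_{\tau c}=-n_\tau$.

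Let $\tau_1\neq\tau_2$ agree on $\ZZ[\varpi]$, and put $j=n_{\tau_1}+n_{\tau_2}$. The unit $a=\frac{\sqrt{-3}+\sqrt{-7}}2$ satisfies $a^c=-a$, so Artin reciprocity gives $(-1)^j\theta(a)=1$. As $\theta$ is cubic, $j\in\{0,\pm2\}$. Reciprocity for $\varpi$, together with $\theta(\varpi)=1$, now gives
\[
\phi(\Frob_\varpi)=\tau_1(\varpi/\varpi^c)^{-j}\in\{1,\mu,\mu^{-1}\},
\]
because $(\varpi/\varpi^c)^2$ has trace $\frac14$. On the other hand $\phi(\Frob_\varpi)\in\{\zeta,-\zeta\mu,-\zeta\mu^{-1}\}$. Since $\zeta\neq\pm1$, one of $-\mu$, $\mu$, $-\mu^2$ is a primitive cube root of unity in $\ov\FF_l$. Taking traces, one of $-\frac14$, $\frac14$, $\frac{31}{16}$ equals $-1$. So $l\in\{3,5,47\}$, a contradiction.

Thus $\ov r_l$ is irreducible. If it becomes reducible on $G_{L(\mu_l)}$, then $l\equiv1\pmod3$ and $\ov r_l\cong\ov r_l\otimes\ov\epsilon^{(l-1)/3}$. Write the tame inertia characters above $l$ in terms of fundamental characters. On the left all digits lie in $[0,2]$. On the right they lie in $[\frac{l-1}3,\frac{l+5}3]\subset[3,l-2]$. This is impossible.
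\end{proof}

\section{Automorphy of the Frey representation}\label{aut}

\begin{theorem}\label{automorphic}
The representations $r_l$ are automorphic.
\end{theorem}

\subsection{Lifting theorems}

We use the following two known results. The first rests on work of Kisin, Gee and others.

\begin{theorem}[{\cite[Thm.~3.2.2]{BD}}]\label{BD}
Let $M$ be totally real and $l\geq7$. Let $W$ be a two-dimensional $l$-adic representation of $G_M$, unramified almost everywhere and de Rham with Hodge--Tate weights $0,1$ at every embedding. If $\ov W$ is modular and irreducible on $G_{M(\mu_l)}$, then $W$ is modular.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{BLL}}]\label{BLL}
Let $l\geq11$, and let $F$ be a CM field with $\mu_l\not\subset F$, in which all places of $F^+$ above $l$ split. Let $r:G_F\to\GL_3(\ov\QQ_l)$ be polarized, of weight zero, and crystalline above $l$. If $\ov r$ is irreducible on $G_{F(\mu_l)}$ and is the reduction of an automorphic representation, then $r$ is automorphic.
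\end{theorem}

The adequacy hypothesis of \cite{BLL} follows from irreducibility when $l\geq11$, by the appendix to \cite{Th12}. What matters for us is that $l$ may ramify in $F$, and that nothing is assumed above $l$ about the given automorphic lift.

We also need an ordinary lifting theorem for $l=3$ over a field containing $\omega$. It is proved in Appendix B by the method of Thorne \cite{Th17}.

\begin{proposition}\label{lift3}
Let $F$ be a CM field containing $\omega$. Let $\rho,\rho':G_F\to\GL_3(\ov\QQ_3)$ be polarized, of weight zero and ordinary above $3$, with $\ov\rho\cong\ov\rho'$. Suppose that
\begin{enumerate}
\item $\ov\rho(G_F)$ contains $\Sym^2\SL_2(\FF_{3^f})$, for some $f\geq3$, as a normal subgroup of index prime to $3$;
\item $\rho'$ is automorphic, attached to a representation $\pi$ which is Steinberg above $3$.
\end{enumerate}
Then $\rho$ is automorphic.
\end{proposition}

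\subsection{An auxiliary prime}

\begin{lemma}\label{cube}
The integer $\beta$ is not a cube.
\end{lemma}

\begin{proof}
Otherwise $(A/B)$ is the cube of an ideal prime to $6$. Since $K$ has class number one, $A/B=\eta^ja^3$ with $a\in K^\times$, where $\eta=\frac{5+\sqrt{21}}2$ is the fundamental unit. In $(\OO_K/3)^\times$ the cubes are $\pm1$, the element $\eta$ has order $3$, and $A/B=C/B-1\equiv-1$. So $3\mid j$ and $A/B$ is a cube. Hence $A\equiv B\pmod2$, which is false.
\end{proof}

Fix a prime $q$ whose exponent $e_q$ in $\beta^p$ is not divisible by $3$. Then $q\nmid42$, and $q$ splits in $K$ into a prime dividing $A$ and a prime dividing $B$. Put
\[
t'=\frac t{t-1}=\frac CB,\qquad s=\frac{-4t}{(1-t)^2}=4t'(1-t').
\]
Note that $1-t'=-A/B$ and $\ord_3s=\ord_3t$. The curve $E=E_{t'}$ over $K$ is multiplicative at the prime above $q$ dividing $A$, so it has no complex multiplication. By Dirichlet's theorem and Serre's open image theorem, we can choose a prime $\ell>47$ such that
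\begin{itemize}
\item $\ell\equiv1\pmod3$ and $\left(\frac q\ell\right)=-1$;
\item $\ell\nmid e_qy$, and $s$, $1-s$ are units above $\ell$;
\item the image of $G_K$ on $E[\ell]$ contains $\SL_2(\FF_\ell)$.
\end{itemize}
Let $\xi$ be a character of order $\ell$, and put
\[
K_1=K(\zeta_\ell+\zeta_\ell^{-1}),\qquad L_1=K_1(\omega),\qquad F=L(\mu_\ell).
\]

\begin{lemma}\label{image}
The reduction of $V_3(\xi,\ov\xi,\sigma;s)$, as a representation of $G_F$, satisfies condition 1 of Proposition \ref{lift3}.
\end{lemma}

\begin{proof}
By Lemma \ref{family}(c), $W_0=V_3(\xi,\ov\xi;t')$ extends to $G_{K_1}$. In this family $\gamma_0$ and $\gamma_1$ are unipotent, and $\gamma_\infty$ has two inverse eigenvalues of order $\ell$. Since the product of the three is $1$, the element $\gamma_1$ stays nontrivial in characteristic $3$.

Inertia at a place above $q$ dividing $A$ acts through $\gamma_1^{e_q}$, which gives an element of order $3$ in the residual image. Inertia at a place $w$ of $K_1$ above $q$ dividing $B$ acts through $\gamma_\infty^{e_q}$, which has order $\ell$. As $q$ has even order modulo $\ell$, we have $\#\FF_w\equiv-1\pmod\ell$. So $\Frob_w$ inverts $\gamma_\infty^{e_q}$ and interchanges its eigenlines. Hence $\ov W_0$ is irreducible.

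By Dickson's classification, its projective image is $\PSL_2(\FF_{3^f})$ or $\PGL_2(\FF_{3^f})$. Here $f\geq3$, because $\ell\mid3^{2f}-1$. The group $\SL_2(\FF_{3^f})$ is perfect and $F/K_1$ is abelian, so the lemma follows from \eqref{clausen}.
\end{proof}

\subsection{Proof of Theorem \ref{automorphic}}

(i) Let $W=V_\ell(\kappa\xi,\ov\kappa\ov\xi;t')$. It extends to $G_{F^+}$ by Lemma \ref{family}(c). The character $\xi$ is trivial in characteristic $\ell$, so by \eqref{ell} the restriction $\ov W|_{G_F}$ is a twist of $E[\ell]$. Its projective image has trivial centralizer. Therefore $\ov W$ is a twist of $E[\ell]$ on $G_{F^+}$ as well.

The curve $E$ is modular over $K$ by \cite{FLS}, and hence over the abelian extension $F^+$. By Theorem \ref{BD}, $W$ is modular. By \cite{GJ}, base change and \eqref{clausen}, the representations
\[
\rho'_l=V_l(\kappa\xi,\ov\kappa\ov\xi,\sigma;s)
\]
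of $G_F$ are automorphic. The corresponding automorphic representation is Steinberg above $3$, by Lemma \ref{steinberg}.

(ii) Consider the representations
\[
\rho_l=V_l(\ov\kappa\xi,\ov\kappa\ov\xi,\ov\kappa\sigma;s)
\]
of $G_F$. The character $\kappa$ is trivial in characteristic $3$, so $\rho_3$ and $\rho_3'$ have the same reduction as $V_3(\xi,\ov\xi,\sigma;s)$. Both are ordinary, by Lemma \ref{steinberg}. By Lemma \ref{image} and Proposition \ref{lift3}, $\rho_3$ is automorphic. Hence so is $\rho_\ell$.

(iii) Let $R=V_\ell(\ov\kappa,\ov\kappa,\ov\kappa\sigma;s)$, a representation of $G_L$. It is polarized, of weight zero, and crystalline above $\ell$. By \eqref{whipple} it is a twist of $r_\ell$, so $\ov R|_{G_F}$ is irreducible by Lemma \ref{irred}. Moreover $\ov R|_{G_F}\cong\ov\rho_\ell$.

By Lemma \ref{family}(c), $\rho_\ell$ has two extensions to $G_{L_1}$, and exactly one of them reduces to $\ov R|_{G_{L_1}}$. By uniqueness this extension is polarized, and by descent it is automorphic. The places of $K_1$ above $\ell$ split in $L_1$, and $\mu_\ell\not\subset L_1$. So Theorem \ref{BLL} shows that $R|_{G_{L_1}}$ is automorphic. By descent $R$ is automorphic. Hence so is its polarized twist $r_\ell$, and then so is every $r_l$. \qed

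\section{Solving the Diophantine equation $7x^2+y^{2p}=4z^3$ for all primes $p\geq11$}\label{end}

\subsection{Lowering the level}

We need the following special case of a theorem of Bellovin and Gee. It extends \cite[Thm.~4.4.1]{BLGGT} to places which do not split in the CM field. The group $\mathcal G_3$ is that of \cite[\S2.1]{CHT}.

\begin{theorem}[{\cite[Thm.~5.2.1]{BG}}]\label{BG}
Let $F$ be a CM field and let $l\geq11$ be unramified in $F$. Let $r:G_F\to\GL_3(\ov\QQ_l)$ be automorphic, of weight zero and crystalline above $l$, with $\ov r$ irreducible on $G_{F(\mu_l)}$. Extend $r$ to a homomorphism $G_{F^+}\to\mathcal G_3(\ov\QQ_l)$. Let $S$ be a finite set of finite places of $F^+$, containing those above $l$, outside which the reduction of this homomorphism is unramified.

Then $\ov r$ has an automorphic lift which is unramified outside $S$, of weight zero, and crystalline above $l$. At each $w\in S$ not above $l$, it can be taken to lie on a common irreducible component with $r$ of the generic fibre of the local lifting ring.
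\end{theorem}

The hypotheses of adequacy and potential diagonalizability in \cite{BG} hold here by the appendix to \cite{Th12} and by \cite[Lemma 1.4.3]{BLGGT}.

\begin{proposition}\label{lower}
Suppose that $p\neq47$ and $p\nmid y$. Then $\ov r_p$ arises from a conjugate self-dual cuspidal representation $\Pi$ of $\GL_3(\mathbb A_L)$ of weight zero, which is unramified outside $\fP$ and has $\Pi_\fP\cong\St\otimes\theta$.
\end{proposition}

\begin{proof}
By Proposition \ref{local}, Lemma \ref{irred} and Theorem \ref{automorphic}, we may apply Theorem \ref{BG} to $r_p$, with $S$ the set of places above $3p$. We obtain $\Pi$, unramified outside $\fP$.

On the component at $\fp$, the inertial type over $L_\fP$ is the scalar $\theta$. The monodromy operator has rank $2$ at $r_p$, and hence on a dense open subset. After a twist by $\theta^{-1}$, the Frobenius eigenvalues over $L_\fP$ thus have the form $a,9a,81a$ on that subset, and so on the whole component. By purity, $\Pi_\fP$ is the twist of $\St\otimes\theta$ by the unramified character with value $a$. Conjugate self-duality gives $a^2=1$. Comparing determinants with $r_p$ gives $a^3=1$ in $\ov\FF_p$. Hence $a=1$.
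\end{proof}

\subsection{Forms on a definite unitary group}

\begin{proposition}\label{selfdual}
Let $\theta$ be as in Proposition \ref{local}(c). Let $\Pi$ be a conjugate self-dual cuspidal representation of $\GL_3(\mathbb A_L)$ of weight zero, unramified outside $\fP$, with $\Pi_\fP\cong\St\otimes\theta$. Then $\theta=1$ and $\Pi\cong\Pi^\vee$.
\end{proposition}

\begin{proof}
(i) {\it Descent.} Let $G$ be the unitary group over $K$ of the standard Hermitian form on $L^3$. It is compact at the infinite places and unramified at all finite places. Write $\theta(a)=\vartheta(a/a^c)$, where $\vartheta$ is a character of the norm one elements of $L_\fP$. Then $\vartheta^3=1$, and $\vartheta(\omega)\neq1$ if $\theta\neq1$.

By Rogawski \cite[\S13.3, \S14.6]{Ro}, $\Pi$ is the base change of an automorphic representation of $G$. This representation is trivial at infinity, unramified outside $\fp$, and equal at $\fp$ to the Steinberg representation twisted by $\vartheta\circ\det$.

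Consider the pairs $(\Lambda,D)$, where $\Lambda\subset L^3$ is a unimodular $\OO_L$-lattice and $D$ is one of the $28$ isotropic lines in $\Lambda/\fP\Lambda\cong\FF_9^3$. They are the edges of a union of copies of the Bruhat--Tits tree of $G(K_\fp)$. Each edge joins the vertex $\Lambda$ to a vertex of valence $4$. The Iwahori-fixed vector of the Steinberg representation gives a nonzero function $h$ on the edges such that
\begin{equation}\label{harm}
h(\gamma e)=\vartheta(\det\gamma)^{-1}h(e)\ \ (\gamma\in G(K)),\qquad \sum_{e\ni P}h(e)=0\ \text{ at every vertex }P.
\end{equation}

(ii) {\it The lattices.} The unimodular lattices form one genus. Let $\delta$ be the quadratic character of $L/K$. Then $L(\cdot,\delta)$ is the product of the Dirichlet $L$-functions of discriminants $-3$ and $-7$. The mass formula \cite{GHY} gives
\[
\sum_\Lambda\frac1{\#\mathrm{Aut}\,\Lambda}=\frac2{2^6}\,L(0,\delta)\,\zeta_K(-1)\,L(-2,\delta)
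=\frac1{32}\cdot\frac13\cdot\frac13\cdot\Big(\frac29\cdot\frac{16}7\Big)=\frac1{567}.
\]
The lattice $\Lambda_1=\OO_L^3$ has automorphism group $\mu_6\wr S_3$, of order $1296$. Klein's group $\PSL_2(\FF_7)$ acts on a definite unimodular $\ZZ[\varpi]$-lattice of rank $3$ (see \cite{El}). Let $\Lambda_2$ be its extension of scalars to $\OO_L$. Klein's group is a maximal finite subgroup of $\PGL_3(\CC)$, so $\mathrm{Aut}\,\Lambda_2=\mu_6\times\PSL_2(\FF_7)$, of order $1008$. Since
\[
\frac1{1296}+\frac1{1008}=\frac1{567},
\]
there are no other classes.

(iii) {\it The edges at $\Lambda_2$.} The simple group $\PSL_2(\FF_7)$ embeds in $\mathrm{SU}_3(\FF_3)$ by reduction modulo $\fP$. The stabilizer of an isotropic line lies in a Borel subgroup, so it is an extension of a cyclic $2$-group by a normal $3$-group. Such subgroups of $\PSL_2(\FF_7)$ have order at most $6$. Hence $\PSL_2(\FF_7)$ is transitive on the $28$ lines. Its elements have determinant $1$, so \eqref{harm} forces $h$ to vanish on the edges at $\Lambda_2$.

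(iv) {\it The edges at $\Lambda_1$.} The matrix $\mathrm{diag}(\omega,1,1)$ is trivial modulo $\fP$, so it fixes all these edges. If $\theta\neq1$, then $h$ vanishes on them too, and $h=0$. Therefore $\theta=1$.

Write $\FF_9=\FF_3(i)$. The group $\mathrm{Aut}\,\Lambda_1$ acts on $\FF_9^3$ by signed permutations. It has three orbits of isotropic lines, represented by $(1,1,1)$, $(1,1,i)$, $(1,1+i,0)$, of sizes $4,12,12$. So $h$ is determined by its three values $h_1,h_2,h_3$ on them, and
\[
h_1+3h_2+3h_3=0.
\]
The other endpoint of an edge in the first orbit gives a relation $m_1h_1+m_2h_2+m_3h_3=0$. Here the $m_j$ are nonnegative integers with $m_1\geq1$ and $m_1+m_2+m_3\leq4$, so the two relations are independent. Thus the solutions of \eqref{harm} form a space of dimension at most one, and by strong multiplicity one there is at most one $\Pi$. As $\Pi^\vee$ has the same properties, $\Pi\cong\Pi^\vee$.
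\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Every $n\geq3$ is divisible by $4$ or by an odd prime. By Proposition \ref{smalln} we may assume that $n=p\geq11$ is prime, and by \cite[Thm.~1]{CDS} that $p\neq11,47$. By Proposition \ref{known}, a solution satisfies \eqref{three} and $p\nmid y$. Propositions \ref{lower} and \ref{selfdual} then give
\[
\ov r_p\cong\ov r_p^{\,\vee}\otimes\ov\epsilon^{\,-2}.
\]
By Proposition \ref{local}(d), the traces of $\Frob_\varpi$ on the two sides are $3\zeta$ and $3\zeta^{-1}$. They are distinct in $\ov\FF_p$, a contradiction. \qed

\section*{Appendix A. Proofs of Lemmas \ref{family} and \ref{steinberg}}

\begin{proof}[Proof of Lemma \ref{family}]
The closure of $U_t$ in $(\PP^1)^m$ is smooth over $\ZZ[t,1/t(1-t)]$, and the boundary is a relative normal crossings divisor. Its components are $\{X_i=1\}$ and $\{X_i=0,\ X_j=\infty\}$. The sheaf has monodromy $\chi_i$ around the former and $\ov\chi_j$ around the latter, and these are nontrivial. So its cohomology agrees with its compactly supported cohomology, and both are lisse in $t$. As $U_t$ is affine, they are concentrated in degree $m-1$. The Euler characteristic of $U_t$ is $(-1)^{m-1}m$. This gives the dimension, and Poincar\'e duality gives the duality in (a).

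The space $V$ is an eigenspace of $\mu_N^m$ in the cohomology of the cover $Z_i^N=1-X_i$. The closure of $\prod(1-Z_i^N)=t$ in $(\PP^1)^m$ is smooth over $\ZZ[\mu_N,1/N][t,1/t(1-t)]$, except for $A_{N-1}$ singularities when $m=3$. These lie where one $Z_j$ is infinite and the other two $X_i$ vanish, and blowing up resolves them in all fibres at once. Each boundary stratum of the resolution is preserved by some factor $\mu_N$, which acts trivially on its cohomology. Hence $V$ is an eigenspace in $H^{m-1}$ of a smooth projective family. So it is de Rham, and (b) follows from good reduction and the trace formula.

A top form in such an eigenspace can be written as
\[
g\,\prod_i(1-X_i)^{-b_i}\ \frac{dX_1}{X_1}\wedge\dots\wedge\frac{dX_{m-1}}{X_{m-1}},\qquad 0<b_i<1,
\]
with $g$ a rational function on $U_t$. It is square integrable exactly when $g$ has no pole on the closure of $U_t$, that is, when $g$ is constant. So $h^{m-1,0}=1$ for every conjugate of $\chi$. Applying this to $\ov\chi$ gives $h^{0,m-1}=1$, which determines the Hodge--Tate weights.

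The first claim of (c) is clear. For the second, let the elements of $G_{k_0}\setminus G_k$ act together with the interchange of $Z_1$ and $Z_2$. Part (d) holds because $R\Gamma_c$ commutes with reduction of coefficients, and only one cohomology group is nonzero in characteristic zero. Finally, the family is the multiplicative convolution of the sheaves $\chi_i(1-X)$. It is thus Katz's hypergeometric sheaf with characters $(1,\dots,1;\chi_1,\dots,\chi_m)$, and (e) is \cite[Thm.~8.4.2]{Ka}, transported to characteristic zero by tame specialization.
\end{proof}

\begin{proof}[Proof of Lemma \ref{steinberg}]
Let $N_i$ be the order of $\chi_i$, and let $Y\to U_t$ be the cover $Z_i^{N_i}=1-X_i$. Write $|Y|$ for the topological space of its Berkovich analytification over $\CC_3$. We use the following result of Berkovich \cite[Thm.~1.1]{Ber}. For every prime $l$, including $l=3$, the group $G_{k_w}$ acts on $H^2_c(|Y|,\QQ_l)$ through a finite quotient, and the natural map to $H^2_c(Y_{\ov k_w},\QQ_l)$ is injective.

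Put $b_i=3/2$ if $3\mid N_i$, and $b_i=0$ otherwise. The monomial valuations on the torus $X_1X_2X_3=t$ are parametrized by the triples $e_i=\ord_3X_i$ with $\sum e_i=\ord_3t$. Those with all $e_i\geq b_i$ form a closed triangle $T$. Its interior is nonempty, since $\ord_3t>9/2$. Let $\widetilde T\subset|Y|$ be the preimage of $T$.

The binomial series for $(1-X_i)^{1/N_i}$ converges when $e_i>b_i$. So over the interior of $T$ the cover splits into sheets defined over $k_w$. On the side $e_i=b_i$, the $i$-th cover does not split. Indeed, it induces a nontrivial Artin--Schreier extension of the residue field if $3\mid N_i$, and a nontrivial Kummer extension otherwise. Hence the points above the open side, and by continuity those above the closed side, are fixed by a nontrivial subgroup of $\mu_{N_i}$.

As each $\chi_i$ is faithful on $\mu_{N_i}$, the part of $\widetilde T$ above the boundary of $T$ contributes nothing to our eigenspace. That eigenspace of $H^2(\widetilde T,\ov\QQ_l)$ is therefore $H^2_c$ of an open triangle. It is a line with trivial Galois action.

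The space $|Y|$ has dimension $2$, so $H^2_c(|Y|)\to H^2(\widetilde T)$ is surjective. By Berkovich's theorem, $V_l(\chi;t)$ contains a nonzero vector fixed by $G_{k_w}$.

Let $l\neq3$. The weight--monodromy theorem for surfaces (\cite{RZ}, with de Jong's alterations) shows that $V_l(\chi;t)$ is pure of weight $2$ at $w$. It has dimension $3$ and contains the trivial character, so it is $\St$.

Let $l=3$. Applying the same argument to $\ov\chi$ and dualizing, we see that $V_3(\chi;t)$ has the subrepresentation $1$ and the quotient $\epsilon^{-2}$. The remaining character is de Rham with all Hodge--Tate weights equal to $1$. So it agrees with $\epsilon^{-1}$ on an open subgroup of inertia.
\end{proof}

\section*{Appendix B. Proof of Proposition \ref{lift3}}

We use the ordinary patching argument of Geraghty \cite{Ger}, in the form given for all odd primes in \cite[\S8]{Th12}. The usual hypothesis $\mu_l\not\subset F$ enters it in the choice of Taylor--Wiles primes and in the choice of an auxiliary place. For the first we use the observation of Thorne \cite{Th17} that the dual Selmer group need not be killed entirely. For the second we patch twice; a similar device is used for $l=2$ in \cite[\S5]{BCGP}.

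\medskip

(i) {\it Preparation.} Let $\OO$ be the ring of integers of a large finite extension of $\QQ_3$, with uniformizer $\lambda$ and residue field $\FF$. Put $H=\Sym^2\SL_2(\FF_{3^f})$. This group is perfect, so the hypotheses persist under soluble CM base change. The representation $\pi$ is ordinary in the sense of \cite{Ger}, being Steinberg of weight zero, and only this consequence of the Steinberg condition will be used. After a soluble base change we may assume the following.
\begin{itemize}
\item $F/F^+$ is unramified at all finite places, and $4$ divides $d=[F^+:\QQ]$.
\item Let $S_3$ be the set of places of $F^+$ above $3$, and $\Sigma$ a finite set of other places outside which $\rho$ and $\rho'$ are unramified. All these places split in $F$, and $\ov\rho$ is trivial at them.
\item At $w\in S_3$ we have $[F_w:\QQ_3]>4$, and the diagonal characters of $\rho$ and $\rho'$ are $1,\epsilon^{-1},\epsilon^{-2}$ on the whole inertia group.
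\item At $w\in\Sigma$ we have $\#\FF_w\equiv1\pmod9$, and inertia acts unipotently in $\rho$ and $\rho'$.
\end{itemize}
Choose a split place $w_1\notin S_3\cup\Sigma$ at which $\ov\rho(\Frob_{w_1})$ has distinct eigenvalues, and put $T=S_3\cup\Sigma\cup\{w_1\}$. Extend $\ov\rho$ to $G_{F^+}\to\mathcal G_3(\FF)$, and let $\ad$ be the adjoint action on $M_3(\FF)$.

\medskip

(ii) {\it Taylor--Wiles primes.} By \cite[Cor.~9.4]{GHT}, $H$ is adequate. In particular $H^1(H,\ad)=0$, and the semisimple elements of $H$ span $M_3(\FF)$. Each of them is a power of an element of $H$ with distinct eigenvalues. So for every nonzero subspace $W\subset\ad$, some element of $H$ with distinct eigenvalues has an eigenprojector $e$ with $\tr(eW)\neq0$.

Let $F_j=F(\mu_{3^j})$, and let $F_j'$ be its extension cut out by $\ov\rho$. Then $\ov\rho(G_{F_j})\supset H$. Suppose that a class $\phi\in H^1(G_{F^+,T},\ad(1))$ is nonzero on $G_{F'_j}$, and let $W$ be the span of its values there. By the last paragraph, there is $g\in G_{F_j}$ such that $\ov\rho(g)$ has distinct eigenvalues and $\tr(e\phi(g))\neq0$ for one of its eigenprojectors $e$. Choose a place with Frobenius $g$, and allow the character belonging to $e$ to ramify there. This removes $\phi$ from the dual Selmer group.

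In this way we obtain Taylor--Wiles sets $Q_j$ of level $3^j$, of a fixed large size $\nu$, whose dual Selmer groups lie in
\[
H^1(\Gal(F_j'/F^+),\ad(1))=H^1(\Gal(F_j/F^+),\FF).
\]
This equality follows from inflation--restriction. Here $\FF$ is the line of scalars in $\ad(1)$, on which $G_{F^+}$ acts trivially because $F=F^+(\omega)$. The group $\Gal(F_j/F^+)$ is cyclic. So the dual Selmer group has dimension $h^1_\perp\leq1$, while $h^0(G_{F^+},\ad(1))=1$. By \cite[\S2.3]{CHT}, the number of generators of the $T$-framed global deformation ring over the local rings at $T$ is
\[
h^1_\perp-h^0(G_{F^+},\ad(1))+\nu-3d\leq\nu-3d.
\]
This is the usual bound.

\medskip

(iii) {\it Local rings.} For each $w\in\Sigma$ choose three distinct characters of $\FF_w^\times$ of $3$-power order. Call this collection $\psi$, and write $1$ for the collection of trivial characters. We use the following lifting rings.
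\begin{itemize}
\item At $w\in S_3$, the ordinary ring of variable weight, over the component of weight space containing weight zero. It is flat over $\OO$ and geometrically irreducible, of dimension $10+6[F_w:\QQ_3]$ \cite[Prop.~3.14]{Th15}.
\item At $w\in\Sigma$, Taylor's rings $R_w^1$ and $R_w^\psi$ (\cite[Prop.~3.1]{Ta}, \cite[\S3]{Th12}). They agree modulo $\lambda$. Their components have dimension $10$ and generic points of characteristic zero. The ring $R_w^\psi$ is geometrically irreducible, and each generic point of $\Spec R_w^1/\lambda$ lies on a unique component of $\Spec R_w^1$.
\item At $w_1$, the ring of all lifts. Every lift is a sum of three characters, so this ring is $\OO[\Delta][[X_1,\dots,X_9]]$ for a finite abelian $3$-group $\Delta$. Its components are disjoint in characteristic zero, and each contains the whole special fibre.
\end{itemize}
For $*\in\{1,\psi\}$, let $R_\infty^*$ be the power series ring in $\nu-3d$ variables over the completed tensor product of these rings. It is equidimensional of dimension $1+9\#T+3d+\nu$.

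\medskip

(iv) {\it Patching.} Take ordinary forms on the definite unitary group for $F/F^+$, localized at $\ov\rho$. The level is Iwahori with character $*$ at $\Sigma$, the pro-unipotent radical of an Iwahori subgroup at $w_1$, and hyperspecial outside $T$. The condition at $w_1$ ensures that no arithmetic stabilizer has order divisible by $3$. So the dual Hida modules $M^*$ are finite free over the weight algebra, a power series ring in $3d$ variables. Their analogues of level $Q_j$ are free over the group rings of the diamond operators. Also $M^1/\lambda\cong M^\psi/\lambda$, and $M^1\neq0$ because of $\pi$.

Patching over the sets $Q_j$ gives nonzero $R^*_\infty$-modules $M_\infty^*$, compatible modulo $\lambda$. They are finite free over a power series ring $S_\infty$ over $\OO$ of dimension $1+9\#T+3d+\nu$, which acts through the image of $R^*_\infty$. Hence the support of $M_\infty^*$ is a union of irreducible components of $\Spec R^*_\infty$. By Hida's control theorem, every characteristic zero point of the support above the weight zero augmentation of $S_\infty$ comes from an ordinary automorphic representation.

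Every component of $\Spec R_\infty^\psi$ contains the whole special fibre. So $M^1_\infty/\lambda$ has full support. For $w\in\Sigma$ choose a component $\mathcal C_w$ of $\Spec R^1_w$ containing $\rho$. A generic point of the special fibre lying on all the $\mathcal C_w$ lies on some component $\mathcal C$ of the support of $M_\infty^1$. By the uniqueness in (iii), the factors of $\mathcal C$ at $\Sigma$ are the $\mathcal C_w$.

The component $\mathcal C$ is finite and surjective over $\Spec S_\infty$. We thus obtain an ordinary automorphic lift $\rho''$ of $\ov\rho$, of weight zero and unramified outside $T$, which lies on $\mathcal C_w$ for every $w\in\Sigma$. It may have finite ramification at $w_1$.

\medskip

(v) {\it Conclusion.} Make a further soluble base change which removes the ramification of $\rho''$ at $w_1$. Repeat the construction with $\rho''$ in place of $\rho'$, and with a new auxiliary place. At each place above $\Sigma$, the representations $\rho$ and $\rho''$ still lie on a common component. This is the only component through $\rho''$, because the local factors of a cuspidal representation are generic \cite[Lemma 1.3.2]{BLGGT}. At the new auxiliary place both representations are unramified, and above $3$ the local rings are irreducible.

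So a component of the support of $M^1_\infty$ through $\rho''$ also contains $\rho$. Hence $\rho$ is automorphic over the extended field, and by descent over $F$. \qed

\end{document}
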